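\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\restate[2]{\par\medskip\noindent
  \textbf{Theorem~\ref{#1}.} {\itshape #2}\par\medskip}
\newcommand\F{\mathcal{F}}
\newcommand\W{\mathcal{W}}
\newcommand\R{\mathbb{R}}

\newcommand\thresholdcontent{%
  For additive valuations, both for goods and for chores,
  $n_c=\varphi^{(1+o(1))c}$ and $m^*(n)=n+(1+o(1))\log_\varphi n$.
  More precisely,
  \[
    \log_\varphi n-O\bigl(\sqrt{\log n}\,\bigr)\;\le\; m^*(n)-n\;\le\;
    \log_\varphi n+O\Bigl(\frac{\log n\,\log\log\log n}{\log\log n}\Bigr).
  \]}
\newcommand\existencecontent{%
  For every integer $c>0$, every additive instance with
  $n\ge 2c^4e^{\sqrt{8c}}\varphi^c$ agents and at most $n+c$ goods, or at most
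  $n+c$ chores, has an MMS allocation.}
\newcommand\countercontent{%
  There is a constant $K>0$ such that, for every sufficiently large $c$ and
  every $n$ with $c\le n\le\varphi^{\,c-Kc\log\log c/\log c}$, there are
  additive instances with $n$ agents and $n+c$ goods, and with $n$ agents and
  $n+c$ chores, that have no MMS allocation.}
\newcommand\monotonecontent{%
  For every integer $c>0$, every instance with monotone valuations,
  $n\ge 20c^32^c$ agents and at most $n+c$ goods, or at most $n+c$ chores, has
  an MMS allocation.}

\title{On Tight Bounds for Maximin Share Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask how many indivisible items an instance with $n$ agents can have and still
be certain to admit a maximin share (MMS) allocation. Hummel (IJCAI'23) showed
that $n+c$ items are safe once $n$ exceeds a bound that grows factorially in
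$c$. Recent work of Feige and of Ezra and Garbuz places the threshold at
$n+\Theta(\log n)$, but leaves the constant open. We determine the constant. For
additive valuations, both for goods and for chores, the threshold is
$n+(1+o(1))\log_\varphi n$, where $\varphi$ is the golden ratio. Equivalently,
the number of agents needed to guarantee an MMS allocation of $n+c$ items is
$\varphi^{(1+o(1))c}$. Furthermore, we show that for general monotone valuations
the threshold is $n+\log_2 n\pm O(\log\log n)$, which answers a question of
Feige.
\end{abstract}

\section{Introduction}

When indivisible items are divided among $n$ agents, it may be impossible to
give everyone a proportional share. The \emph{maximin share} (MMS) of
Budish~\cite{Budish} is a more modest benchmark. It is the value that an agent
can secure by splitting the items into $n$ bundles and keeping the worst one.
Even for additive valuations, there are instances in which no allocation gives
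every agent her MMS~\cite{KPW}.

Such instances need noticeably more items than agents. Let $m^*(n)$ be the
largest $m$ such that all instances with $n$ agents and at most $m$ items have an
MMS allocation. Let $n_c$ be the smallest number such that all instances with
$n\ge n_c$ agents and at most $n+c$ items have one. Both quantities depend on the
class of valuations. For additive valuations, Hummel~\cite{Hummel} proved that
$n_c\le 0.6597^c\cdot c!$ for goods and $n_c\le 0.7838^c\cdot c!$ for chores.
Feige~\cite{Feige} replaced the factorial by an exponential, and Ezra and
Garbuz~\cite{EG} showed that exponential growth is necessary. Thus
$m^*(n)=n+\Theta(\log n)$.

These results leave a wide gap. The coefficient of $\log_2 n$ in the existence
results is about $1$ for additive goods and $0.52$ for chores, while in the
additive counterexamples it is $40$. Our aim is to close this gap.

\subsection{Contributions}

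Let $\varphi=(1+\sqrt5)/2$. Our main result determines the threshold for additive
valuations up to lower-order terms. The correct coefficient of $\log_2 n$ is
$1/\log_2\varphi\approx1.44$.

\begin{theorem}\label{thr:threshold}
\thresholdcontent
\end{theorem}

Both sides of Theorem~\ref{thr:threshold} improve on the known bounds. The lower
bound on $m^*(n)$ comes from the following explicit guarantee.

\begin{theorem}\label{thr:existence}
\existencecontent
\end{theorem}

The upper bound comes from a family of counterexamples which shows that the base
$\varphi$ cannot be lowered.

\begin{theorem}\label{thr:counter}
\countercontent
\end{theorem}

Finally, we drop additivity. Feige~\cite{Feige} constructed instances with
monotone valuations and $n+\log_2n+O(\log\log n)$ items that have no MMS
allocation, both for goods and for chores. He asked whether
$m^*(n)=n+\log_2n+o(\log n)$ for monotone valuations over goods. We show that
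this holds, and that it holds for chores as well.

\begin{theorem}\label{thr:monotone}
\monotonecontent
\end{theorem}

Together with Feige's instances, Theorem~\ref{thr:monotone} gives
$m^*(n)=n+\log_2n\pm O(\log\log n)$ for monotone valuations. Additivity therefore
changes the leading constant.

The proof of Theorem~\ref{thr:existence} starts from the MMS partition of one
agent. Bundles that many agents accept are easy to hand out. All but one of the
remaining bundles are exchanged for bundles of other agents, and the first agent
takes whatever is left. She rejects the bundles that were brought in, so by
additivity she accepts what is left. If her leftover bundle replaces the largest
of the difficult bundles, the number of agents needed for the exchange is
governed by the sum $\sum_t\binom{c-t}{t}$, a Fibonacci number. The same sum
counts the ways of placing disjoint dominoes in a row of $c$ cells. We prove
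Theorem~\ref{thr:counter} by encoding such placements in additive valuations.

\subsection{Related Work}

Bouveret and Lema\^itre~\cite{BL} showed that additive instances with at most
$n+3$ goods have MMS allocations. Feige, Sapir and Tauber~\cite{FST} extended
this to $n+5$ goods, and gave counterexamples with nine goods for three agents
and with at most $3n+3$ goods in general. Hummel~\cite{Hummel} was the first to
show that $m^*(n)-n$ is unbounded. We use his reduction to a set of $2c$ items.
Hsu~\cite{Hsu} studied existence for instances that mix goods and chores.

The closest existence results are those of Feige~\cite{Feige}. For monotone
valuations, he proved that $m^*(n)\ge n+(0.93-o(1))\log_2n$ for goods and
$m^*(n)\ge n+(0.52-o(1))\log_2n$ for chores. For additive goods he improved the
constant slightly, enough to cover $n+\log_2n$ goods when $n$ is large (see also
the discussion in~\cite{FG}). His paper distinguishes bundles by their popularity
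and relates the problem to rainbow matchings in hypergraphs. We do both as well.

The closest counterexamples are those of Ezra and Garbuz~\cite{EG}, which have
$n+40\lceil\log_2n\rceil$ items. Like the earlier examples in~\cite{KPW,FST},
they are small perturbations of a common weight function. We keep their overall
design: agents are indexed by codewords, every bundle contains one large item,
and two special bundles can only be accepted by agents with the same codeword.
The code, and the way the weights enforce it, are different here. Our code is
inspired by the constructions of Gargano, K\"orner and Vaccaro~\cite{GKV} for
Sperner capacities. The examples in~\cite{EG} also give inapproximability bounds,
which Feige and Grinberg~\cite{FG} have since strengthened using more items.

Our exchange step uses exterior algebra. This method goes back to Lov\'asz's
proof~\cite{Lovasz} of the set-pair inequality of Bollob\'as~\cite{Bollobas}. It
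was applied to rainbow matchings by Munh\'a Correia, Sudakov and
Tomon~\cite{CST} and by Pohoata, Sauermann and Zakharov~\cite{PSZ}.

\section{Preliminaries}\label{sec:prelims}

An instance consists of a set $N$ of $n$ \emph{agents}, a set $M=\{1,\dots,m\}$
of \emph{items}, and a valuation $v_i:2^M\to\R$ with $v_i(\emptyset)=0$ for each
$i\in N$. The valuations are \emph{monotone}: either all are non-decreasing under
inclusion, and the items are \emph{goods}, or all are non-increasing, and the
items are \emph{chores}. A valuation is \emph{additive} if
$v_i(B)=\sum_{x\in B}v_i(x)$ for every \emph{bundle} $B\subseteq M$. An
\emph{allocation} partitions all of $M$ into $n$ possibly empty bundles, one for
each agent.

\begin{definition}
The \emph{maximin share} of agent $i$ is $\mu_i=\max_A\min_jv_i(A_j)$, where
$A=\langle A_1,\dots,A_n\rangle$ ranges over all allocations. Agent $i$
\emph{accepts} a bundle $B$ if $v_i(B)\ge\mu_i$, and \emph{rejects} it otherwise.
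An \emph{MMS partition} of $i$ is a partition of $M$ into $n$ bundles that she
accepts. An \emph{MMS allocation} gives every agent a bundle that she accepts.
\end{definition}

Adding an item that never changes the value of a bundle affects neither the
maximin shares nor the existence of an MMS allocation. An instance with fewer
than $n+c$ items can therefore be padded to one with exactly $n+c$ items. We will
also use the standard facts
\begin{equation}\label{eq:fib}
  \sum_{t=0}^{\lfloor a/2\rfloor}\binom{a-t}{t}=F_{a+1}
  \qquad\text{and}\qquad
  \varphi^{a-1}\le F_{a+1}\le\varphi^a\qquad(a\ge0),
\end{equation}
where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.

The next two lemmas are well known. The ordering step in the second is due to
Bouveret and Lema\^itre~\cite{BL}. Proofs of both are in the appendix.

\begin{lemma}\label{lem:nonempty}
If $m\ge n$, then every agent has an MMS partition without empty bundles.
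\end{lemma}

To treat goods and chores together, we put $\theta=1$ for goods and $\theta=-1$
for chores.

\begin{definition}
An additive instance is \emph{normalized} if, for every agent $i$, we have
$|v_i(1)|\ge\dots\ge|v_i(m)|$ and there is a partition of $M$ into $n$ bundles
that are each worth exactly $\theta$ to $i$.
\end{definition}

In a normalized instance, $\mu_i=\theta$ for every agent $i$.

\begin{lemma}\label{lem:normalize}
For every additive instance $I$ with $m\ge n$, there is a normalized instance
$I'$ with the same number of agents and the same number of goods (or chores),
such that $I$ has an MMS allocation if $I'$ has one.
\end{lemma}

Our main tool for existence is the following exchange lemma. It says that a small
reserve of agents can supply substitutes for the bundles of all other agents. The
idea is the one used for rainbow matchings in~\cite{CST,PSZ}. We need a version
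in which some items are counted separately, so we give a full proof.

\begin{lemma}\label{lem:exchange}
Let $X$ be a finite set of items, let $H\subseteq X$, and call the items of
$X\setminus H$ \emph{light}. Let $d,r,s\ge0$ be integers. Suppose that every
agent $i$ in a finite set $P$ has a family $\F_i$ of subsets of $X$. Suppose also
that each set in $\bigcup_i\F_i$ has at most $s$ light items, and that these sets
have at most $h$ different intersections with $H$. Then there is a set
$J\subseteq P$ with
\[
  |J|\le rh\sum_{t=0}^s\binom dt
\]
and the following property.

Let $U,B_1,\dots,B_q$, with $q\le r$, be pairwise disjoint subsets of $X$ that
contain at most $d$ light items in total, and let each $B_p$ belong to the family
of some agent in $P\setminus J$. Then there are distinct agents
$j_1,\dots,j_q\in J$ and sets $B'_p\in\F_{j_p}$, with $|B'_p|=|B_p|$, such that
$U,B'_1,\dots,B'_q$ are pairwise disjoint.
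\end{lemma}

\begin{proof}
Assign to each $x\in X$ a vector $z_x\in\R^H\oplus\R^d$. The items of $H$ get the
unit vectors of $\R^H$. A light item $x$ gets
$(1,a_x,\dots,a_x^{d-1})\in\R^d$, where the $a_x$ are distinct real numbers. The
vectors of a list of items are then linearly independent exactly when no item is
repeated and at most $d$ of the items are light.

For $B\subseteq X$, let $z_B$ be the exterior product of the vectors $z_x$ with
$x\in B$, taken in a fixed order. A product $z_{S_1}\wedge\dots\wedge z_{S_k}$ is
non-zero exactly when $S_1,\dots,S_k$ are pairwise disjoint and contain at most
$d$ light items in total. If $B\in\F_i$, then $z_B$ lies in the space
$z_{B\cap H}\wedge\bigoplus_{t\le s}\bigwedge^t\R^d$. Hence all these $z_B$
together span a space of dimension at most $D=h\sum_{t\le s}\binom dt$.

We choose disjoint sets of agents $J_1,\dots,J_r$ in turn. At step $p$, let $Z_p$
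be the span of the vectors $z_B$ with $B\in\F_i$ and
$i\in P\setminus(J_1\cup\dots\cup J_{p-1})$. Choose a basis of $Z_p$ among these
vectors. For each basis vector, put into $J_p$ one of the remaining agents whose
family supplies it. Then $|J_p|\le D$, so $J=J_1\cup\dots\cup J_r$ has the stated
size.

Now let $U,B_1,\dots,B_q$ be as in the statement, so that
$z_U\wedge z_{B_1}\wedge\dots\wedge z_{B_q}\ne0$. The set $B_p$ belongs to an
agent outside $J$, and so $z_{B_p}\in Z_p$. Thus $z_{B_p}$ is a linear
combination of vectors $z_{B'}$ with $B'\in\F_j$ and $j\in J_p$. Since $z_{B'}$
is homogeneous of degree $|B'|$, only sets with $|B'|=|B_p|$ are needed.
Substitute these combinations into the product and expand. Some term
$z_U\wedge z_{B'_1}\wedge\dots\wedge z_{B'_q}$ is non-zero, and its sets are
pairwise disjoint. The sets $B'_p$ come from distinct agents because the $J_p$
are disjoint.
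\end{proof}

\section{Existence for Goods and Chores}\label{sec:existence}

In this section we prove Theorem~\ref{thr:existence}. As in~\cite{Hummel}, we
first set aside $n-c$ items that every agent accepts as singletons. In a
normalized instance with $m=n+c$ and $n\ge c$, we call the last $2c$ items the
\emph{core}.

\begin{lemma}\label{lem:core}
In a normalized instance with $m=n+c$ and $n\ge c>0$, each item outside the core
is worth $\theta$ to every agent. Moreover, every agent has a partition of the
core into $c$ bundles that are each worth $\theta$ to her.
\end{lemma}

\begin{proof}
Take a partition of $M$ into $n$ bundles worth $\theta$ to agent $i$. It shows
that $|v_i(x)|\le1$ for every item $x$. No bundle is empty, so at most $c$
bundles have more than one item, and there are at least $n-c$ singletons. These
have the largest possible absolute value, so the items $1,\dots,n-c$ are worth
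$\theta$. By permuting items of value $\theta$, we may assume that $1,\dots,n-c$
are singletons of the partition. The other $c$ bundles partition the core.
\end{proof}

It is therefore enough to divide the core among \emph{some} $c$ agents, so that
each of them accepts her bundle. The other agents can then take one item each.
Fix for each agent a partition as in Lemma~\ref{lem:core}, and call its parts her
\emph{core bundles}.

The core has $2c$ items, but we can afford to pay exponentially for only $c$ of
them. Number the core items $1,\dots,2c$, keeping their order. Call the items of
$H=\{1,\dots,c\}$ \emph{heavy} and the other $c$ items \emph{light}. The next
lemma shows that the heavy items offer few choices.

\begin{lemma}\label{lem:heavy}
The core bundles of all the agents together have at most $e^{\sqrt{8c}}$
different intersections with $H$.
\end{lemma}

\begin{proof}
Fix an agent $i$ and an item $x\in H$. At least $c-x+1$ of her core bundles avoid
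the items $1,\dots,x-1$. These bundles have total absolute value at least
$c-x+1$. They contain at most $2c$ items, each of absolute value at most
$|v_i(x)|$. Hence $|v_i(x)|\ge(c-x+1)/(2c)$. A core bundle $B$ of $i$ has
absolute value $1$, and so
\[
  \sum_{x\in B\cap H}(c-x+1)\le2c.
\]
Thus $B\cap H$ is determined by a set of positive integers with sum at most $2c$.
For any $\lambda>0$, the number of such sets is at most
\[
  e^{2c\lambda}\prod_{a\ge1}\bigl(1+e^{-\lambda a}\bigr)
  \le\exp\Bigl(2c\lambda+\frac1{e^\lambda-1}\Bigr)
  \le\exp\Bigl(2c\lambda+\frac1\lambda\Bigr).
\]
Taking $\lambda=1/\sqrt{2c}$ gives the bound.
\end{proof}

We now apply the exchange lemma. One bundle does not take part in the exchange,
because it will be rebuilt from the leftover items. Choosing this bundle to have
as many light items as possible is what produces the golden ratio.

\restate{thr:existence}{\existencecontent}

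\begin{proof}
Put $h=e^{\sqrt{8c}}$. By padding and Lemma~\ref{lem:normalize}, we may assume
that the instance is normalized and that $m=n+c$. We must divide the core among
$c$ agents who accept their bundles.

Call a core bundle \emph{public} if at least $c$ agents accept it, and
\emph{private} otherwise. As long as fewer than $c$ agents have been served, any
public bundle can be given to a new agent who accepts it. In particular, we are
done if some agent has only public core bundles. Assume from now on that every
agent has a private core bundle.

Form a graph on $N$ by joining two agents if one of them accepts a private core
bundle of the other. The graph has at most $nc(c-1)$ edges, so its average degree
is at most $2c(c-1)$. By Tur\'an's theorem, it has an independent set of size at
least $n/(2c^2)$.

For each agent $i$, let $R_i$ be one of her private core bundles with the largest
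number of light items. This number lies in $\{0,\dots,c\}$. Hence there are an
integer $s$ and an independent set $P$ such that $R_i$ has exactly $s$ light
items for every $i\in P$, and
\begin{equation}\label{eq:pool}
  |P|\ge\frac{n}{2c^2(c+1)}\ge\frac{c^2}{c+1}\,h\varphi^c>(c-1)h\varphi^c.
\end{equation}

Apply Lemma~\ref{lem:exchange} to the core, with $d=c-s$ and $r=c-1$, and with
$\F_i$ the family of private core bundles of $i\in P$. Its hypotheses hold by the
choice of $s$ and by Lemma~\ref{lem:heavy}. For $t\le s$ we have
$\binom{c-s}{t}\le\binom{c-t}{t}$, so \eqref{eq:fib} gives
\[
  |J|\le(c-1)h\sum_{t=0}^s\binom{c-s}{t}\le(c-1)hF_{c+1}\le(c-1)h\varphi^c.
\]
By \eqref{eq:pool}, there is an agent $i\in P\setminus J$.

Let $B_1,\dots,B_q$ be the private core bundles of $i$ other than $R_i$, and let
$U$ be the union of her $c-1-q$ public core bundles. These sets are pairwise
disjoint and contain exactly $c-s=d$ light items. Lemma~\ref{lem:exchange}
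provides distinct agents $j_1,\dots,j_q\in J$ and private core bundles $B'_p$ of
$j_p$ such that $U,B'_1,\dots,B'_q$ are pairwise disjoint. Let $R'$ be the rest
of the core.

Since $P$ is independent and $i\ne j_p$, agent $i$ rejects $B'_p$. That is,
$v_i(B'_p)<\theta$. The core is worth $c\theta$ to her and $U$ is worth
$(c-1-q)\theta$, so
\[
  v_i(R')=c\theta-(c-1-q)\theta-\sum_{p=1}^qv_i(B'_p)\ge\theta.
\]
Give $R'$ to $i$ and each $B'_p$ to $j_p$. Then give the $c-1-q$ public bundles
in $U$, one at a time, to new agents who accept them. This divides the core among
$c$ agents. By Lemma~\ref{lem:core}, giving one of the remaining items to each of
the other $n-c$ agents completes an MMS allocation.
\end{proof}

\section{Matching Counterexamples}\label{sec:counter}

We now show that the base $\varphi$ is best possible. The construction has three
parts: a code made of domino placements, common weights that force every MMS
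allocation to spell out a codeword, and small perturbations that tie each agent
to her own codeword.

Fix integers $d\ge1$, $\ell\ge2d$ and $T\ge1$. A \emph{pattern} is a set
$\alpha\subseteq\{1,\dots,\ell-1\}$ of $d$ numbers, no two of them consecutive.
It describes $d$ disjoint dominoes $\{p,p+1\}$, $p\in\alpha$, in a row of $\ell$
cells. There are $\binom{\ell-d}{d}$ patterns. We write
$\alpha^+=\{p+1:p\in\alpha\}$.

Fix a sequence $(\alpha_1,\dots,\alpha_T)$ of patterns, with repetitions allowed,
and let $\W$ be the set of its distinct rearrangements. We call the elements of
$\W$ \emph{words}. A word $\pi=(\pi_1,\dots,\pi_T)$ places $dT$ dominoes on a
board of \emph{cells} $(t,p)$, where $1\le t\le T$ and $1\le p\le\ell$, using the
pattern $\pi_t$ in row $t$. The sets of left and right halves of these dominoes
are
\[
  L(\pi)=\{(t,p):p\in\pi_t\}\qquad\text{and}\qquad
  R(\pi)=\{(t,p):p\in\pi_t^+\}.
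\]
We write $E_t(\pi)$ for the set of the $\ell-2d$ uncovered cells in row $t$.

\begin{lemma}\label{lem:domino}
Let $\pi,\rho\in\W$. If $L(\pi)\subseteq L(\rho)\cup R(\rho)$, or if
$R(\pi)\subseteq L(\rho)\cup R(\rho)$, then $\pi=\rho$.
\end{lemma}

\begin{proof}
Suppose that $L(\pi)\subseteq L(\rho)\cup R(\rho)$. No two cells of $L(\pi)$ are
adjacent in a row, so each domino of $\rho$ contains at most one of them. There
are $dT$ such cells and $dT$ dominoes, so each domino contains exactly one. The
column numbers have the same sum over $L(\pi)$ as over $L(\rho)$, since $\pi$ and
$\rho$ use the same patterns. If any cell of $L(\pi)$ were the right half of a
domino of $\rho$, the first sum would be larger. Hence $L(\pi)=L(\rho)$ and
$\pi=\rho$. The second case follows by exchanging left and right.
\end{proof}

Let $n\ge T+2$. Our instance has the following $n+T(\ell+1)$ items:
\begin{itemize}
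  \item the $T\ell$ cells of the board;
  \item $T$ \emph{labels} $\lambda_1,\dots,\lambda_T$, where $\lambda_j$ carries
        the pattern $\alpha_j$;
  \item $n$ \emph{anchors}, namely $a_1,\dots,a_T$, $a_L$, $a_R$ and $n-T-2$
        \emph{spare} anchors.
\end{itemize}
For a word $\pi$, choose a permutation $\sigma$ with $\pi_t=\alpha_{\sigma(t)}$
for all $t$. Let $A(\pi)$ be the partition of the items into the $n$ bundles
\[
  \{a_L\}\cup L(\pi),\qquad\{a_R\}\cup R(\pi),\qquad
  \{a_t,\lambda_{\sigma(t)}\}\cup E_t(\pi)\quad(1\le t\le T),
\]
and the spare anchors as singletons.

The purpose of the labels is the following. A weight function can only impose
linear conditions on a bundle, and being the complement of a domino placement is
not such a condition. Being the complement of the placement written on the label
in the same bundle is one.

\begin{lemma}\label{lem:weights}
There are positive integer weights $w$ on the items, extended additively to
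bundles, and an integer $\tau$ with the following properties.
\begin{enumerate}
  \item[(i)] For every $\pi\in\W$, all bundles of $A(\pi)$ have weight $\tau$.
  \item[(ii)] In any partition of the items into $n$ bundles of weight $\tau$,
        every bundle has exactly one anchor. The bundles of $a_L$ and $a_R$ each
        consist of the anchor and $dT$ cells, and these $2dT$ cells form
        $L(\rho)\cup R(\rho)$ for some $\rho\in\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_T,f_1,\dots,f_\ell,g$ be the unit vectors of
$\mathbb Z^{T+\ell+1}$. Give each item other than the anchors a
\emph{signature}:
\[
  \operatorname{sig}(t,p)=e_t+f_p,\qquad
  \operatorname{sig}(\lambda_j)=g+\sum_{p\in\alpha_j\cup\alpha_j^+}f_p.
\]
The signature of a set of such items is the sum of their signatures. In $A(\pi)$,
the items that accompany an anchor have a signature that does not depend on
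$\pi$. We call it the \emph{target} of the anchor. The target of a spare anchor
is $0$, and the other targets are
\begin{align*}
  a_t:&\quad(\ell-2d)e_t+\sum_{p=1}^\ell f_p+g,\\
  a_L:&\quad d\sum_{t=1}^Te_t+\sum_{j=1}^T\sum_{p\in\alpha_j}f_p,\\
  a_R:&\quad d\sum_{t=1}^Te_t+\sum_{j=1}^T\sum_{p\in\alpha_j^+}f_p.
\end{align*}

Every coordinate of the signature of a set lies between $0$ and $T(\ell+1)$. Read
signatures as the digits of integers in base $T(\ell+1)+1$, and let $w(x)$ be the
integer obtained from $\operatorname{sig}(x)$. Two sets of non-anchor items then
have the same weight exactly when they have the same signature. Let $\tau$ be any
integer larger than the total weight of the non-anchor items. The weight of an
anchor is $\tau$ minus the integer obtained from its target. All weights are
positive, and (i) holds.

For (ii), note that a bundle without an anchor has weight less than $\tau$. There
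are $n$ anchors and $n$ bundles, so each bundle has exactly one anchor, and its
other items have the target of this anchor as their signature. In particular, the
spare anchors are alone.

Consider the bundle of $a_t$. By the coordinate $g$, it has exactly one label,
say $\lambda_j$. By the coordinates $e_1,\dots,e_T$, all its cells are in row
$t$. By the coordinate $f_p$, it contains $(t,p)$ exactly when
$p\notin\alpha_j\cup\alpha_j^+$. Put $\rho_t=\alpha_j$. The bundles of
$a_1,\dots,a_T$ use each label once, so $\rho=(\rho_1,\dots,\rho_T)$ is a word,
and the cells in the bundle of $a_t$ are $E_t(\rho)$.

The remaining cells are $L(\rho)\cup R(\rho)$, and they must lie in the bundles
of $a_L$ and $a_R$. By the coordinates $e_1,\dots,e_T$, each of these two bundles
has $dT$ cells.
\end{proof}

It remains to perturb the weights so that the bundles of $a_L$ and $a_R$ cannot
be accepted by agents with different words.

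\begin{lemma}\label{lem:instance}
If $T+2\le n\le|\W|$, then there are additive instances with $n$ agents and
$n+T(\ell+1)$ goods, and with $n$ agents and $n+T(\ell+1)$ chores, that have no
MMS allocation.
\end{lemma}

\begin{proof}
Identify the agents with $n$ distinct words. For each agent $\pi$, define an
additive function $u_\pi$ on the items by
\[
  u_\pi(x)=\begin{cases}
    1&\text{if }x\in L(\pi),\\
    -(dT+1)&\text{if }x\in E_1(\pi)\cup\dots\cup E_T(\pi),\\
    -dT&\text{if }x=a_L,\\
    (dT+1)(\ell-2d)&\text{if }x\in\{a_1,\dots,a_T\},\\
    0&\text{otherwise.}
  \end{cases}
\]
Then $u_\pi$ vanishes on every bundle of $A(\pi)$. Let $Q$ be larger than
$\sum_x|u_\pi(x)|$ for every $\pi$, and define
\[
  v_\pi=\theta Qw+u_\pi.
\]
Every item has positive value if $\theta=1$ and negative value if $\theta=-1$.
All bundles of $A(\pi)$ are worth $\theta Q\tau$ to agent $\pi$, so this is her
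maximin share.

Suppose that there is an MMS allocation. If agent $\pi$ accepts $B$, then
$\theta Q(w(B)-\tau)+u_\pi(B)\ge0$. The weights are integers and $|u_\pi(B)|<Q$,
so $\theta(w(B)-\tau)\ge0$. As the total weight is $n\tau$, every allocated
bundle has weight exactly $\tau$. Consequently, $u_\pi(B)\ge0$ for the bundle $B$
of each agent $\pi$. Let $\rho$ be the word given by
Lemma~\ref{lem:weights}(ii). Let $\pi$ be the agent who receives $a_L$, and let
$\pi'$ be the agent who receives $a_R$. These are different agents, since each
bundle has one anchor.

The $dT$ cells of agent $\pi$ must have total $u_\pi$-value at least $dT$, to
make up for $a_L$. They are therefore exactly $L(\pi)$. This gives
$L(\pi)\subseteq L(\rho)\cup R(\rho)$, and $\rho=\pi$ by Lemma~\ref{lem:domino}.
It follows that the cells of agent $\pi'$ are exactly $R(\pi)$.

We have $u_{\pi'}(a_R)=0$, so $u_{\pi'}(R(\pi))\ge0$. Each of the $dT$ cells of
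$R(\pi)$ contributes at most $1$ to this sum, so none of them can contribute
$-(dT+1)$. Hence $R(\pi)\subseteq L(\pi')\cup R(\pi')$, and
Lemma~\ref{lem:domino} gives $\pi=\pi'$, a contradiction.
\end{proof}

We choose the rows long enough that the labels are a small fraction of the
non-anchor items, and short enough that fixing the multiset of patterns costs
little.

\restate{thr:counter}{\countercontent}

\begin{proof}
Let $c$ be large, and put $\ell=\lfloor\log_2c\rfloor$ and
$T=\lfloor c/(\ell+1)\rfloor$. The sum in \eqref{eq:fib} with $a=\ell$ has at
most $\ell$ terms. We can therefore choose $d$ so that the number
$b=\binom{\ell-d}{d}$ of patterns satisfies
\[
  \varphi^{\ell-1}/\ell\le b\le\varphi^\ell\le c^{0.7}.
\]
For large $c$ this forces $b>1$, and so $d\ge1$.

There are $b^T$ sequences of $T$ patterns. They fall into at most $(T+1)^b$
classes according to how often each pattern occurs. Let $\W$ be a largest class.
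Since $T\ell\ge c-T-\ell$, we get
\begin{align*}
  \log_\varphi|\W|&\ge T(\ell-1-\log_\varphi\ell)-b\log_\varphi(T+1)\\
  &\ge c-O(T\log\ell)-O(c^{0.7}\log c)
   =c-O\Bigl(\frac{c\log\log c}{\log c}\Bigr).
\end{align*}
Also $T+2\le c$. For a suitable constant $K$, every $n$ in the stated range thus
satisfies $T+2\le n\le|\W|$. Lemma~\ref{lem:instance} gives instances with
$n+T(\ell+1)\le n+c$ items and no MMS allocation, which we pad to $n+c$ items.
\end{proof}

The two bounds now combine to give our main result.

\restate{thr:threshold}{\thresholdcontent}

\begin{proof}
The estimate for $n_c$ is immediate from Theorems~\ref{thr:existence}
and~\ref{thr:counter}. For $m^*(n)$, let $n$ be large and put $x=\log_\varphi n$.
We have $\log_\varphi(2c^4e^{\sqrt{8c}}\varphi^c)=c+O(\sqrt c)$, so
Theorem~\ref{thr:existence} applies with $c=\lfloor x-K'\sqrt x\rfloor$ for a
suitable constant $K'$. This gives the lower bound.

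For the upper bound, take $c=\lceil x+2Kx\log\log x/\log x\rceil$. Then
$x\le c\le2x\le n$, and $c-Kc\log\log c/\log c\ge x$. By
Theorem~\ref{thr:counter}, we have $m^*(n)<n+c$.
\end{proof}

\section{Monotone Valuations}\label{sec:monotone}

Additivity was used in Section~\ref{sec:existence} to show that an agent accepts
the leftover items. Without it, we have to build the allocation from bundles that
already occur in the agents' partitions. The exchange lemma takes care of all but
two bundles of each agent. A reduction of this kind also appears in~\cite{Feige}.
For the last two bundles we use a random colouring, as in the probabilistic
proofs of set-pair inequalities. The key point is that the other bundles may take
either colour, so that the cost is $2^c$ however many bundles there are.

\begin{lemma}\label{lem:rainbow}
Let $1\le k\le c$. Suppose that each of at least $16c^22^c$ agents has a family
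of $k$ pairwise disjoint sets of items, each of size at least two, with total
size $c+k$. Then there are $k$ distinct agents, and one set from the family of
each, such that these sets are pairwise disjoint and have total size $c+k$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Let $R_i$ and $S_i$ be two largest
sets of agent $i$, and call her other sets \emph{minor}. If a minor set has size
$t$, then $3t+2(k-3)\le c+k$. So minor sets have size at most
$s=\lfloor(c+6-k)/3\rfloor$.

Apply Lemma~\ref{lem:exchange} to the families of minor sets, with $H=\emptyset$,
$h=1$, $d=c+k$ and $r=k-2$. Since $5/2\le(7/5)^3$,
\[
  \sum_{t=0}^s\binom{c+k}{t}
  \le\Bigl(\frac52\Bigr)^s\Bigl(1+\frac25\Bigr)^{c+k}
  \le\Bigl(\frac75\Bigr)^{3s+c+k}
  \le\Bigl(\frac75\Bigr)^{2c+6}<8\cdot2^c.
\]
Thus $|J|\le8c\,2^c$, and at least $8c^22^c$ agents lie outside $J$.

Colour every item red or blue, independently and uniformly at random. Call an
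agent $i\notin J$ \emph{aligned} if $R_i$ is entirely red, $S_i$ is entirely
blue, and each of her minor sets is monochromatic. This has probability
$2^{k-2}/2^{c+k}=2^{-c-2}$. Hence some colouring has at least $2c^2$ aligned
agents.

For each aligned agent, record the number of her red sets and their total size.
There are at most $(k-1)(c+k)<2c^2$ possible records, so two aligned agents
$i\ne j$ have the same one. The red sets of $i$ and the blue sets of $j$ are then
$k$ pairwise disjoint sets of total size $c+k$. They consist of $R_i$, $S_j$ and
$k-2$ minor sets. By the property of $J$, with $U=R_i\cup S_j$, we can replace
the minor sets by sets of the same sizes that belong to distinct agents of $J$,
keeping all the sets disjoint. As $i,j\notin J$, the $k$ agents are distinct.
\end{proof}

For chores, the lemma applies almost directly. For goods, we first deal with the
single items, following the reduction of Feige~\cite{Feige}.

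\restate{thr:monotone}{\monotonecontent}

\begin{proof}
We may assume that $m=n+c$. By Lemma~\ref{lem:nonempty}, fix for each agent an
MMS partition without empty bundles. If $k$ of its bundles are not singletons,
then $1\le k\le c$, and these bundles contain $c+k\le2c$ items in total.

\paragraph{Chores.}
At least $n/c\ge16c^22^c$ agents have the same value of $k$. Apply
Lemma~\ref{lem:rainbow} to their non-singleton bundles. We obtain $k$ agents with
disjoint bundles that they accept, covering $c+k$ chores. There remain $n-k$
agents and $n-k$ chores. Every agent accepts every single chore, since it is
contained in a bundle of her MMS partition. Giving one chore to each remaining
agent completes the allocation.

\paragraph{Goods.}
Every agent rejects at most $2c$ single goods. Call a good \emph{scarce} if fewer
than $n/2$ agents accept it as a singleton, and \emph{common} otherwise. By
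double counting, there are at most $4c$ scarce goods. As long as more than $c$
scarce goods remain and some unserved agent accepts one of them, give that good
to her. Let $Y$ be the set of scarce goods that remain, and put $k=|Y|-c$. The
number of unserved agents minus the number of common goods is now $k$.

Suppose that $k\ge1$. No unserved agent accepts a single good of $Y$, so
$|Y|\le2c$ and $k\le c$. There are $n-k$ goods outside $Y$, so at least $k$
bundles of each unserved agent's MMS partition lie inside $Y$. Take $k$ of them,
and add the rest of $Y$ to one. This partitions $Y$ into $k$ bundles that she
accepts, each of size at least two. At least $n-3c\ge16c^22^c$ agents are
unserved, so by Lemma~\ref{lem:rainbow} we can serve $k$ of them using only goods
from $Y$.

Whether or not $k\ge1$, at most $3c$ agents have now been served, and the number
$n'$ of unserved agents is at most the number of common goods. Choose $n'$ common
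goods. Each unserved agent accepts at least $n'-2c$ of them, and each of them is
accepted by at least $n/2-3c\ge2c$ unserved agents. Hall's condition follows: a
non-empty set of at most $n'-2c$ agents has at least $n'-2c$ neighbours, and a
larger set is adjacent to all $n'$ goods. So every unserved agent can be given a
common good that she accepts. Any leftover goods can be added to an arbitrary
bundle.
\end{proof}

\section{Conclusion and Future Work}

For additive valuations, MMS allocations are guaranteed up to
$n+(1+o(1))\log_\varphi n$ items and no further. For monotone valuations, the
logarithm is taken to base $2$ instead. In both settings, goods and chores have
the same leading constant.

We have not determined the second-order terms. In the additive case, the factor
$e^{\sqrt{8c}}$ in Theorem~\ref{thr:existence} comes from the heavy items, while
the larger loss in Theorem~\ref{thr:counter} comes from cutting the board into
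short rows, each with its own label. It would be interesting to know whether
$n_c$ is within a polynomial factor of $\varphi^c$. Our bounds are also of little
use for small $c$, where the results of~\cite{FST,Hummel} remain stronger.
Finally, we have not treated instances that contain both goods and chores.

\appendix

\section{Proofs Omitted From Section~\ref{sec:prelims}}

\begin{proof}[Proof of Lemma~\ref{lem:nonempty}]
Suppose that an MMS partition of agent $i$ has an empty bundle. Since $m\ge n$,
another bundle has at least two items. Move one of them to the empty bundle. For
goods, the empty bundle shows that $\mu_i=0$, so $i$ accepts every bundle. For
chores, the two new bundles are subsets of a bundle that $i$ accepts. In both
cases we obtain an MMS partition with fewer empty bundles, and we can repeat the
step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normalize}]
An agent with $\mu_i=0$ accepts every bundle. This is clear for goods. For
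chores, each chore lies in a bundle of value $0$ and so has value $0$. We may
therefore replace her valuation by $B\mapsto\theta|B|$, which has non-zero
maximin share since $m\ge n$. After scaling, we have $\mu_i=\theta$ for every
agent.

For each agent, take an MMS partition without empty bundles, and lower her item
values until every bundle is worth exactly $\theta$. For goods, this can be done
while keeping the values non-negative. Her total value is now $n\theta$, so her
maximin share is still $\theta$. Any bundle that she accepts after the change,
she also accepted before it.

Finally, obtain $I'$ by permuting each agent's item values so that their absolute
values are non-increasing. Then $I'$ is normalized, and all agents rank its items
in the same order. Given an MMS allocation for $I'$, go through the items of $I'$
from best to worst. At step $j$, let the owner of the $j$th best item choose her
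best remaining item in the unpermuted instance. Only $j-1$ items have been taken,
so the item she chooses is worth at least as much as her $j$th best. All items
are allocated, and every agent gets at least the value that she had in $I'$. This
yields an MMS allocation for $I$.
\end{proof}

\end{document}
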